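# A contraction-free proof of the Duchi–Ruan local minimax bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi and Ruan showed that the total variation modulus of continuity bounds the local minimax risk of locally private estimation from below. Their proof establishes a strong data-processing inequality, tensorizes it, and passes through Kullback–Leibler divergence and Pinsker's inequality. We give a one-page proof that uses none of these steps. It consists of one variance computation at a fixed data set, the product rule, and Le Cam's two-point argument. It improves the constants and extends to fully interactive protocols. We also correct the original statement's dependence on large Rényi privacy parameters.

## 1. The theorem

### Setting

A sequentially interactive channel turns a data set $x=(x_1,\dots,x_n)\in\mathcal X^n$ into a transcript $Z=(Z_1,\dots,Z_n)$ by drawing $Z_i\sim Q_i(\cdot\mid x_i,Z_{<i})$. Write $Q_x$ for the law of $Z$. When the data are i.i.d. from $P$, the transcript has law $M_P=\int Q_x\,dP^n(x)$.

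Call the channel **$\kappa$-private** if
$$
\chi^2\big(Q_i(\cdot\mid u,z_{<i})\,\big\|\,Q_i(\cdot\mid v,z_{<i})\big)\le\kappa
\qquad\text{for all } i,\ z_{<i},\text{ and }u,v\in\mathcal X .
$$
Here $\chi^2(\mu\|\nu)=\int(d\mu/d\nu-1)^2\,d\nu$, taken to be infinite unless $\mu\ll\nu$. The Rényi divergence of order two is $\log(1+\chi^2)$. So **$(2,\varepsilon^2)$-Rényi local privacy is exactly $\kappa$-privacy with $\kappa=e^{\varepsilon^2}-1$.**

Let $\mathcal P$ be a family of distributions, let $\theta:\mathcal P\to\mathbb R^d$, and fix $P_0\in\mathcal P$. Let $L:\mathbb R^d\to[0,\infty)$ be a symmetric quasiconvex loss. Put $c=1$ if $L$ is convex and $c=2$ otherwise. The local minimax risk and the modulus of continuity are
$$
\mathfrak M_n=\sup_{P_1\in\mathcal P}\ \inf_{\hat\theta,\,Q}\ \max_{P\in\{P_0,P_1\}}\mathbb E_{M_P}L\big(\hat\theta(Z)-\theta(P)\big),
$$
$$
\omega(\delta)=\sup\Big\{L\Big(\frac{\theta(P_0)-\theta(P_1)}2\Big):\ P_1\in\mathcal P,\ \|P_1-P_0\|_{\rm TV}\le\delta\Big\}.
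$$
The infimum is over all estimators and all $\kappa$-private channels, and $\|\mu-\nu\|_{\rm TV}=\sup_E|\mu(E)-\nu(E)|$.

### The statement of Duchi and Ruan

The main theorem of [DR], Theorem 1, states that for $(2,\varepsilon^2)$-Rényi private channels
$$
\mathfrak M_n\ \ge\ \frac1{4c}\,\omega\Big(\frac1{\sqrt{8n\varepsilon^2}}\Big).\tag{DR}
$$
Its proof [DR, §7.1] uses the privacy hypothesis in the form $\kappa=\varepsilon^2$, although the Rényi definition gives $\kappa=e^{\varepsilon^2}-1$. The two agree to first order for small $\varepsilon$. We treat every $\kappa$, and hence both readings.

### What is proved here

**Theorem 1.** *Let $n\ge1$ and $\kappa>0$.*

*(a) For every $\kappa$-private channel and all distributions $P_0,P_1$,*
$$
\|M_{P_1}-M_{P_0}\|_{\rm TV}\le\sqrt{n\kappa}\;\|P_1-P_0\|_{\rm TV}.
$$

*(b) For every $0\le\delta<1/\sqrt{n\kappa}$,*
$$
\mathfrak M_n\ \ge\ \frac{1-\delta\sqrt{n\kappa}}{c}\;\omega(\delta).
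$$

Taking $\delta=(8n\varepsilon^2)^{-1/2}$ gives (DR) whenever $\kappa\le\frac92\varepsilon^2$. This has the following consequences.

* **With $\kappa=\varepsilon^2$**, which is the case the original proof establishes, we obtain (DR) for every $\varepsilon$. The constant $1/4$ improves to $1-1/\sqrt8>0.64$.
* **With the literal Rényi definition**, we obtain (DR) with its printed constants for $\varepsilon^2\le5/2$. Indeed, $(e^u-1)/u$ is increasing and $e^{5/2}-1<\frac92\cdot\frac52$. For every $\varepsilon$ we obtain
$$
\mathfrak M_n\ge\frac1{2c}\,\omega\Big(\frac1{2\sqrt{n(e^{\varepsilon^2}-1)}}\Big).\tag{1}
$$

Some restriction on $\varepsilon$ in the literal reading of (DR) is unavoidable. Section 4 shows that this reading is **false** for every $\varepsilon^2\ge11/2$, and that (1) has the correct dependence on $\varepsilon$.

## 2. Previous proofs and credit

The simplest proof I know at this generality is the original one [DR, §§7.1–7.2]. It follows the method of Duchi, Jordan and Wainwright [DJW] and has four steps.

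1. Prove the one-sample contraction $\chi^2(M_{P_0}\|M_{P_1})\le4\kappa\|P_0-P_1\|_{\rm TV}^2$. This uses a reduction to finite alphabets, Jensen's inequality to remove the mixture from the denominator, and Minkowski's integral inequality.
2. Tensorize this bound by induction along the interactive transcript.
3. Pass from $\chi^2$ to Kullback–Leibler divergence, and then to total variation by Pinsker's inequality.
4. Apply Le Cam's two-point argument [LC].

Steps 1–3 yield Theorem 1(a) with $\sqrt{2n\kappa}$ in place of $\sqrt{n\kappa}$.

Several related results concern pure local differential privacy. Rohde and Steinberger [RS] independently proved a global modulus bound, building on [DJW]. Asoodeh and Zhang [AZ] sharpened step 1 for pure privacy, with a proof that relies in part on that of [DR]. They already quote the contraction of [DR] with the factor $e^{\varepsilon^2}-1$. Lower bounds for fully interactive protocols were obtained through communication complexity in [DRo, JMNR], and through Fisher information in [BCÖ].

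**The simplification.** Privacy compares fixed inputs, and step 1 exists to transfer this comparison to mixtures. We make no such transfer. We take likelihood ratios only between fixed data sets that differ in one entry, where the needed estimate is the definition of privacy. We average over the data afterwards, when the quantity to be bounded is linear. This removes steps 1–3.

The ingredients are classical. Differentiating a product measure is the device behind the Margulis–Russo formula [M, R]. Bounding a derivative by a second moment is the idea of the Cramér–Rao inequality, and [BCÖ] decomposes the score of a private transcript into per-user terms. One-coordinate replacements are standard in communication complexity [BJKS]. To my knowledge, the proof below, which combines these ideas at a fixed data set, is new.

## 3. Proof of Theorem 1

Fix an event $E$ of transcripts and let $h(x)=Q_x(E)$. Write $x^{i\leftarrow u}$ for $x$ with its $i$th entry replaced by $u$.

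**Lemma.** *For all $x,y\in\mathcal X^n$, the sum*
$$
D(x,y)=\sum_{i=1}^n\big[h(x^{i\leftarrow y_i})-h(x)\big]
$$
*satisfies $|D(x,y)|\le\frac12\sqrt{n\kappa}$.*

*Proof.* Let $Z\sim Q_x$. Replacing $x_i$ by $y_i$ changes only the $i$th kernel. So the likelihood ratio of $Q_{x^{i\leftarrow y_i}}$ with respect to $Q_x$ is the single factor
$$
R_i=\frac{dQ_i(\cdot\mid y_i,Z_{<i})}{dQ_i(\cdot\mid x_i,Z_{<i})}(Z_i).
$$
Given $Z_{<i}$, the variable $R_i-1$ has mean zero, and by the definition of privacy its variance is at most $\kappa$. Thus the $R_i-1$ are martingale differences, and their sum $S$ satisfies $\mathbb ES=0$ and $\mathbb ES^2\le n\kappa$. Therefore
$$
|D(x,y)|=\big|\mathbb E[\mathbf 1_ES]\big|=\big|\mathbb E[(\mathbf 1_E-\tfrac12)S]\big|\le\tfrac12\,\mathbb E|S|\le\tfrac12\sqrt{n\kappa}.\qquad\square
$$

**Proof of (a).** Let $\tau=\|P_1-P_0\|_{\rm TV}$, and assume $\tau>0$. The positive and negative parts of $P_1-P_0$ each have mass $\tau$, so $P_1-P_0=\tau(A-B)$ for probability measures $A$ and $B$. For $t\in[0,1]$, put
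$$
P_t=(1-t)P_0+tP_1,\qquad p(t)=M_{P_t}(E)=\int h\,dP_t^n .
$$
The function $p$ is a polynomial. Take independent $X\sim P_t^n$, $U\sim A^n$ and $V\sim B^n$. The product rule gives
$$
p'(t)=\tau\sum_{i=1}^n\int h\;d\big(P_t^{\,i-1}\otimes(A-B)\otimes P_t^{\,n-i}\big)
=\tau\,\mathbb E\big[D(X,U)-D(X,V)\big].
$$
By the lemma, $|p'(t)|\le\tau\sqrt{n\kappa}$. Hence $|M_{P_1}(E)-M_{P_0}(E)|\le\tau\sqrt{n\kappa}$ for every $E$. $\square$

**Proof of (b).** This is Le Cam's argument. Fix $P_1\in\mathcal P$ with $\|P_1-P_0\|_{\rm TV}\le\delta$, a channel, and an estimator $\hat\theta$. Write $\theta_j=\theta(P_j)$ and $\Delta=(\theta_0-\theta_1)/2$.

The point $\Delta$ is the midpoint of $\theta_0-\hat\theta$ and $\hat\theta-\theta_1$. So $L(\Delta)$ is at most the larger of the losses at these two points, and at most their average if $L$ is convex. By symmetry and nonnegativity of $L$,
$$
L(\hat\theta-\theta_0)+L(\hat\theta-\theta_1)\ge\frac2c\,L(\Delta).
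$$
Integrate this against the measure $\min(M_{P_0},M_{P_1})$. Its mass is $1-\|M_{P_1}-M_{P_0}\|_{\rm TV}$, which is at least $1-\delta\sqrt{n\kappa}$ by (a). The two risks therefore sum to at least $\frac2c(1-\delta\sqrt{n\kappa})L(\Delta)$, and the larger is at least half of this. Take the infimum over $(\hat\theta,Q)$ and then the supremum over $P_1$. $\square$

This completes the proof. The next two sections are complements and are not needed for it.

## 4. The dependence on the privacy parameter

**Proposition 2.** *Let $\theta(P)$ be the mean, $L(t)=|t|$, and $P_0=\mathrm{Ber}(0)$.*

*(i) If $\mathcal P$ is the family of all Bernoulli laws and $n\kappa\ge1/4$, then*
$$
\frac1{8\sqrt{n\kappa}}\le\mathfrak M_n\le\frac2{\sqrt{n\kappa}}+\frac4n .
$$

*(ii) Let $\kappa=e^{\varepsilon^2}-1$ with $\varepsilon^2\ge11/2$, and put $\delta_n=(8n\varepsilon^2)^{-1/2}$. For all large $n$, (DR) fails for $\mathcal P=\{\mathrm{Ber}(0),\mathrm{Ber}(\delta_n)\}$.*

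*Proof.* Use randomized response, which flips each bit independently with probability $q\in(0,\frac12)$. The $\chi^2$-divergence between the two output laws is $(1-2q)^2/(q(1-q))$ in either direction. Choose $q$ so that this equals $\kappa$.

Under $\mathrm{Ber}(\theta)$, the statistic $T=(\bar Z-q)/(1-2q)$ satisfies
$$
\mathbb ET=\theta,\qquad \operatorname{Var}T=\frac{\kappa^{-1}+\theta(1-\theta)}n .
$$
Against the alternative $\mathrm{Ber}(\delta)$, use the estimator $\hat\theta=\delta\,\mathbf 1\{T>\delta/2\}$. Under either hypothesis, its risk is $\delta$ times its error probability.

(i) By Chebyshev's inequality, both risks are at most
$$
\min\Big\{\delta,\ \frac4{n\kappa\delta}+\frac4n\Big\}\le\frac2{\sqrt{n\kappa}}+\frac4n .
$$
The lower bound is Theorem 1(b) at $\delta=1/(2\sqrt{n\kappa})$, since $\omega(\delta)=\delta/2$ for $\delta\le1$.

(ii) Take $\delta=\delta_n$. Under either hypothesis, $\sqrt{n\kappa}\,(T-\theta)$ converges in law to $N(0,1)$, by the central limit theorem for bounded triangular arrays. Both error probabilities therefore tend to $\Phi(-s/2)$, where $\Phi$ is the standard normal distribution function and $s=\delta_n\sqrt{n\kappa}$. We have
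$$
s^2=\frac{e^{\varepsilon^2}-1}{8\varepsilon^2}\ge\frac{243}{44}>2.34^2 .
$$
Since $\Phi(-1.17)<0.122<1/8$, it follows that $\mathfrak M_n<\delta_n/8=\frac14\omega(\delta_n)$ for large $n$. $\square$

By (i), the Bernoulli risk under Rényi privacy has order $(n(e^{\varepsilon^2}-1))^{-1/2}$ for large $n$, whereas the right side of (DR) has order $(n\varepsilon^2)^{-1/2}$. So no change of numerical constants makes the literal reading of (DR) true for all $\varepsilon$, and (1) is sharp up to constants.

For $5/2<\varepsilon^2<11/2$, I do not determine whether the literal reading holds with its exact printed constants. The original proof does not establish this either. In that range $s<3$, so Theorem 1(b) gives (DR) with the radius divided by $4$.

## 5. Fully interactive protocols

The proof used sequential interaction only to show that the variables $R_i-1$ are orthogonal with variance at most $\kappa$. Orthogonality persists when users may speak repeatedly, in an adaptive order.

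For such a protocol, grouping the messages by speaker gives the transcript a density of the form
$$
\frac{dQ_x}{d\nu}(z)=\prod_{i=1}^nq_i(z,x_i),\tag{2}
$$
where $\nu$ does not depend on $x$. This is the usual rectangle property; see [BJKS, BCÖ].

**Proposition 3.** *Theorem 1 holds for the class of channels of the form (2) that satisfy $\chi^2(Q_{x'}\|Q_x)\le\kappa$ whenever $x$ and $x'$ differ in one entry.*

*Proof.* Changing one entry at a time shows that all the $Q_x$ are mutually absolutely continuous. Let $Z\sim Q_x$ and put $R_i=q_i(Z,y_i)/q_i(Z,x_i)$.

Then $R_i$ is the likelihood ratio for replacing entry $i$, so $\mathbb ER_i=1$ and $\operatorname{Var}R_i\le\kappa$. For $i\ne j$, the product $R_iR_j$ is the likelihood ratio for replacing both entries, so $\mathbb E[R_iR_j]=1$. Hence $\mathbb E[(R_i-1)(R_j-1)]=0$, and again $\mathbb ES^2\le n\kappa$. The rest of Section 3 is unchanged. $\square$

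Under pure $\varepsilon$-privacy, each such ratio $R$ lies in $[e^{-\varepsilon},e^\varepsilon]$. Expanding $\mathbb E[(e^\varepsilon-R)(R-e^{-\varepsilon})]\ge0$ shows that we may take $\kappa=e^{-\varepsilon}(e^\varepsilon-1)^2$. Proposition 3 thus recovers the bound $n\gtrsim1/(\kappa\|P_1-P_0\|_{\rm TV}^2)$ for fully interactive hypothesis testing, known from [JMNR, Theorem 5.3] and [AZ].

## Appendix: general measurable spaces

Like [DR], we used jointly measurable conditional densities. These exist whenever the σ-field on the output space is countably generated, by Doob's measurable version of the Radon–Nikodym theorem.

The general case reduces to this one, because the lemma involves only one event and $2n$ kernels. Recall that any product-measurable real function depends on only countably many measurable sets of the factors. Choose a countable algebra $\mathcal A_0$ with $E\in\sigma(\mathcal A_0)^{\otimes n}$. Given $\mathcal A_k$, choose a countable algebra $\mathcal A_{k+1}\supseteq\mathcal A_k$ such that the functions
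$$
z_{<i}\mapsto Q_i(F\mid u,z_{<i}),\qquad F\in\mathcal A_k,\quad u\in\{x_i,y_i\},\quad i\le n,
$$
are $\sigma(\mathcal A_{k+1})^{\otimes(i-1)}$-measurable. By the monotone class theorem, the $2n$ kernels restrict to kernels on the countably generated σ-field $\sigma(\bigcup_k\mathcal A_k)$. This restriction leaves $D(x,y)$ unchanged and does not increase $\chi^2$.
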